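\documentclass{amsart}

\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Vanishing viscosity rates by Gaussian smoothing]{A short proof of the vanishing viscosity rates\\ for convex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the $\mathcal{O}(\eps|\log\eps|)$ rate in sup-norm for the vanishing viscosity approximation of uniformly convex Hamilton-Jacobi equations, due to Cirant and Goffi and to Chaintron and Daudin. We convolve a solution with a Gaussian of time-dependent variance, absorb the viscous term into the gap in Jensen's inequality, and apply the comparison principle. The estimate holds up to the terminal time for Lipschitz terminal data, with the optimal leading constant. For Hamiltonians like $|p|^\gamma$, $\gamma>2$, the same computation improves the known exponent to the sharp value $\gamma/(2(\gamma-1))$.
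\end{abstract}

\maketitle

\section{Introduction}

We consider the periodic solution of
\begin{equation}\label{visc}
\begin{cases}
-\partial_t u_\eps-\eps\Delta u_\eps+H(Du_\eps)=f(x,t)&\text{ in }Q_T:=\T^n\times(0,T),\\
u_\eps(x,T)=u_T(x)&\text{ in }\T^n,
\end{cases}
\end{equation}
and estimate its uniform distance from the viscosity solution of
\begin{equation}\label{inv}
\begin{cases}
-\partial_t u+H(Du)=f(x,t)&\text{ in }Q_T,\\
u(x,T)=u_T(x)&\text{ in }\T^n.
\end{cases}
\end{equation}

For Lipschitz data and a locally Lipschitz Hamiltonian this distance is $\mathcal O(\sqrt\eps)$ \cite{Fle,CL84,Eva}, and no more can be said in general \cite{QSTY}. If $H$ is convex and the data are semiconcave, then $u_\eps-u\le C\eps$ \cite{Lio,CGM}. For quadratic $H$ the two-sided rate is $\mathcal O(\eps|\log\eps|)$, see \cite{QSTY} in one dimension and \cite{CDa} in any dimension. In the quadratic case the sharp leading constant appears in \cite{LTY}, where it is derived from the Hopf-Cole formula in the wider context of homogenization.

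The logarithmic rate for general \textit{uniformly convex} Hamiltonians was proved by Cirant and Goffi \cite[Theorem 4.1]{CG} and, independently, by Chaintron and Daudin \cite{CDb}. The first proof differentiates \eqref{visc} in $\eps$ and twice in $x$, and combines weighted Hessian estimates with entropy and Fisher information bounds for the adjoint Fokker-Planck equation. It has been adapted to discounted equations in \cite{WZ} and to degenerate diffusions in \cite{Qi}. The second proof works with semiconcave data, and uses a sup-convolution, a Fokker-Planck flow and an entropy bound obtained from Girsanov's theorem. Both \cite{CDb} and \cite{Qi} allow Hamiltonians $H(x,p)$, which we do not treat.\\

Our purpose is to prove the theorem of Cirant and Goffi by a much shorter argument. As in \cite{CG}, we take $H\in C^2(\R^n)$, $u_T\in C^{2,\alpha}$ and $f\in C^{2+\alpha,1+\alpha/2}$, so that $u_\eps$ is classical. The estimates involve the data through
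\[
L:=\|Du_T\|_{\infty}+T\|Df\|_{\infty},\qquad M(t):=\|(\Delta f(\cdot,t))^+\|_{\infty},\qquad F:=\int_0^TM(t)\dd t.
\]
Assume that, for some $\theta>0$,
\begin{equation}\label{H}\tag{H}
D^2H(p)\ge\theta\,\mathbb I_n\quad\text{for }|p|\le L.
\end{equation}
The main result, Theorem \ref{main}, gives
\begin{equation}\label{log}
\|u_\eps-u\|_{L^\infty(Q_T)}\le\frac n\theta\,\eps|\log\eps|+C\eps,\qquad 0<\eps\le1,
\end{equation}
with $C$ depending on $n,\theta,T,L,F$. Compared with \cite[Theorem 4.1]{CG}, there is no factor $(T-\tau)^{-1/2}$ at times $\tau$ close to $T$, no upper bound on $D^2H$ is used, and the constant $n/\theta$ is optimal. In Theorem \ref{semi} we also recover the bounds $-C_\beta\eps^\beta\le u_\eps-u\le C\eps$, $\beta<1$, of \cite[Theorem 3.1]{CG} for semiconcave data.

We then turn to \textit{strictly convex} Hamiltonians such that, for some $\theta>0$ and $\gamma>2$,
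\begin{equation}\label{Hg}\tag{$H_\gamma$}
D^2H(p)\ge\theta|p|^{\gamma-2}\,\mathbb I_n\quad\text{for }|p|\le L.
\end{equation}
This follows from the trace condition of \cite{CG}, tested on matrices $\xi\otimes\xi$. Theorem \ref{super} states that
\begin{equation}\label{power}
\|u_\eps-u\|_{L^\infty(Q_T)}\le C\eps^{\frac{\gamma}{2(\gamma-1)}}.
\end{equation}
In \cite[Theorem 5.1]{CG} the exponent is any number below $\frac{\gamma-1}{2\gamma-3}$, which is smaller, and Remark 5.2 there asks whether $\frac{\gamma}{2(\gamma-1)}$ is the optimal one. We show that it is, for estimates that are uniform over Lipschitz and semiconcave data.\\

All these results follow from one differential inequality for $e^{s(t)\Delta}u_\eps(t)$. We never differentiate the equation, and we need no adjoint problem, entropy bound or semiconcavity estimate.

The ingredients have been used before for other purposes. Mollification preserves subsolutions of convex equations by Jensen's inequality. This classical fact underlies Krylov's method for error estimates \cite{Kry,BJ}. The Gaussian inequality \eqref{rp} below is a form of the reverse Poincar\'e inequality for the heat semigroup \cite[Section 4.7]{BGL}. Running the heat flow along a curve of measures, for a time that vanishes at the endpoints, is a known device for the small noise limit of the Schr\"odinger problem \cite{BM}, and the hat-shaped profile we use appears in \cite{MTV}. This profile plays the role of the weight $(t-\tau)(T-t)$ in \cite[Lemma 4.3]{CG}. To our knowledge, what is new is to keep the gap in Jensen's inequality and use it to absorb the viscous term.

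\section{Preliminaries and outline of the method}

Two classical qualitative facts are taken for granted. For each $\eps>0$, problem \eqref{visc} has a solution $u_\eps\in C^{2,1}(\T^n\times[0,T])$ \cite{LSU}, and $u_\eps\to u$ uniformly as $\eps\to0$ \cite{CL83,Lio}. It is therefore enough to compare two classical solutions $u_\eps$ and $u_\eta$, and to let $\eta\to0$ at the end.

We identify functions on $\T^n$ with $\Z^n$-periodic functions on $\R^n$. Let $\mu$ be the standard Gaussian measure on $\R^n$, and let
\[
P_sg(x):=e^{s\Delta}g(x)=\int_{\R^n}g(x+\sqrt{2s}\,y)\dd\mu(y),\qquad s\ge0.
\]
The operator $P_s$ commutes with derivatives, and $\partial_sP_sg=P_s\Delta g$ for $g\in C^2(\T^n)$. From this and $\int|y|^2\dd\mu=n$ we get
\begin{equation}\label{heat}
\|P_sg-g\|_\infty\le\sqrt{2ns}\,\|Dg\|_\infty,\qquad P_sg-g\le s\|(\Delta g)^+\|_\infty.
\end{equation}

The plan is to use $w=P_{s(t)}u_\eps$ as an approximate subsolution of the equation with viscosity $\eta$. Changing the viscosity by $\delta$, and moving $s$ at speed $\delta$, costs at most $2\delta|\Delta w|$. Uniform convexity gains a term of order $s|\Delta w|^2$. The net error is then of order $\delta^2/s$, whatever the size of $\Delta w$. When $s$ varies linearly between $\delta^2$ and a multiple of $\delta$, this error integrates to order $\delta|\log\delta|$.

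We begin with the usual comparison principle and gradient bound.

\begin{lemma}\label{comp}
Let $\eta>0$, $0\le t_0<t_1\le T$ and $r\in C([t_0,t_1])$. If $w\in C^{2,1}(\T^n\times[t_0,t_1])$ satisfies $-\partial_tw-\eta\Delta w+H(Dw)\le f+r(t)$, then
\[
\max_{\T^n}\,(w-u_\eta)(t_0)\le\max_{\T^n}\,(w-u_\eta)(t_1)+\int_{t_0}^{t_1}r\dd t.
\]
In particular, $|Du_\eta|\le L$ in $\T^n\times[0,T]$.
\end{lemma}

\begin{proof}
For $\lambda>0$ let $\Phi=w-u_\eta-\int_t^{t_1}(r+\lambda)$. At a maximum point of $\Phi$ with $t<t_1$ we would have $Dw=Du_\eta$, $\Delta w\le\Delta u_\eta$ and $\partial_t\Phi\le0$, while subtracting the equations would give $\partial_t\Phi\ge\lambda$. So the maximum is attained at $t=t_1$, and we let $\lambda\to0$. For the gradient bound, take $w(x,t)=u_\eta(x+h,t)$, $r=|h|\,\|Df\|_\infty$ and $t_1=T$.
\end{proof}

In the next two lemmata we suppose that, for some $\gamma\ge2$ and $\kappa\ge0$,
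\begin{equation}\label{conv}
H(q)\ge H(p)+DH(p)\cdot(q-p)+\kappa|q-p|^\gamma\qquad\text{for }|p|,|q|\le L.
\end{equation}
Under \eqref{H} this holds with $\gamma=2$ and $\kappa=\theta/2$, by Taylor's formula.

\begin{lemma}\label{gap}
Assume \eqref{conv}. If $g\in C^2(\T^n)$, $|Dg|\le L$ and $s\ge0$, then
\[
P_s[H(Dg)]-H(DP_sg)\ge\kappa\Big(\frac{2s}{n}\Big)^{\gamma/2}|\Delta P_sg|^\gamma.
\]
\end{lemma}

\begin{proof}
Fix $x$, and set $q(y)=Dg(x+\sqrt{2s}\,y)$ and $p=\int q\dd\mu=DP_sg(x)$. Integrating \eqref{conv} cancels the linear term, so
\[
P_s[H(Dg)](x)-H(p)\ge\kappa\int|q-p|^\gamma\dd\mu\ge\kappa\Big(\int|q-p|^2\dd\mu\Big)^{\gamma/2}.
\]
Gaussian integration by parts gives $\sqrt{2s}\,\Delta P_sg(x)=\int\mathrm{div}_y(q-p)\dd\mu=\int y\cdot(q-p)\dd\mu$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{rp}
2s\,|\Delta P_sg(x)|^2\le n\int|q-p|^2\dd\mu,
\end{equation}
and the claim follows.
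\end{proof}

\begin{lemma}\label{key}
Assume \eqref{conv}. Let $\eps,\eta>0$, and let $s\ge0$ be a $C^1$ function on $[t_0,t_1]\subset[0,T]$. Then $w(\cdot,t):=P_{s(t)}u_\eps(\cdot,t)$ is of class $C^{2,1}$ on $\T^n\times[t_0,t_1]$, and
\[
-\partial_tw-\eta\Delta w+H(Dw)\le f+sM+(\eps-\eta-s')\Delta w-\kappa\Big(\frac{2s}{n}\Big)^{\gamma/2}|\Delta w|^\gamma.
\]
\end{lemma}

\begin{proof}
By the chain rule, $\partial_tw=P_s\partial_tu_\eps+s'\Delta w$. Applying $P_s$ to \eqref{visc}, we find
\[
-\partial_tw-\eta\Delta w+H(Dw)=P_sf+(\eps-\eta-s')\Delta w-\big(P_s[H(Du_\eps)]-H(Dw)\big).
\]
Now use $P_sf\le f+sM$, from \eqref{heat}, and Lemma \ref{gap}.
\end{proof}

\section{The logarithmic rate for uniformly convex Hamiltonians and Lipschitz data}

\begin{thm}\label{main}
Assume \eqref{H}. For all $\eps>0$ and $\tau\in[0,T)$,
\[
\|(u_\eps-u)(\tau)\|_{L^\infty(\T^n)}\le\frac n\theta\,\eps\log\Big(1+\frac{T-\tau}{2\eps}\Big)+\big(2\sqrt{2n}\,L+(T+\eps)F\big)\eps.
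\]
In particular \eqref{log} holds, and $\|u_\eps-u\|_{L^\infty(Q_T)}\le C\eps|\log\eps|$ for $\eps\le1/2$, with $C$ depending only on $n,\theta,T,L,F$.
\end{thm}

\begin{proof}
Let $\eps,\eta>0$ be distinct, in either order. Set $\delta=|\eps-\eta|$ and
\begin{equation}\label{hat}
s(t)=\delta^2+\delta\min\{t-\tau,\,T-t\},\qquad w(\cdot,t)=P_{s(t)}u_\eps(\cdot,t),\qquad t\in[\tau,T].
\end{equation}

\textit{\underline{Step 1} (An approximate subsolution).} On the two halves of $[\tau,T]$ we have $s'=\delta$ and $s'=-\delta$. Hence $\eps-\eta-s'$ vanishes on one half, and has modulus $2\delta$ on the other, which we call $J$. Lemma \ref{key}, with $\gamma=2$ and $\kappa=\theta/2$, gives on each half
\[
-\partial_tw-\eta\Delta w+H(Dw)\le f+sM+e(t),
\]
where $e=0$ on the half other than $J$, and
\[
e(t)=\max_{X\ge0}\Big\{2\delta X-\frac{\theta s(t)}{n}X^2\Big\}=\frac{n\delta^2}{\theta s(t)}\qquad\text{on }J.
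\]

\textit{\underline{Step 2} (Comparison).} Since $s(\tau)=s(T)=\delta^2$, \eqref{heat} shows that $|w-u_\eps|\le\sqrt{2n}\,L\delta$ at $t=\tau$ and at $t=T$. Moreover $u_\eps(T)=u_\eta(T)$ and $s\le(T+\delta)\delta$. Applying Lemma \ref{comp} on the two halves in turn, we obtain
\begin{equation}\label{final}
(u_\eps-u_\eta)(\tau)\le\int_Je\dd t+\big(2\sqrt{2n}\,L+(T+\delta)F\big)\delta.
\end{equation}
Whichever half $J$ is,
\[
\int_Je\dd t=\frac{n\delta}{\theta}\int_0^{(T-\tau)/2}\frac{\dd\zeta}{\delta+\zeta}=\frac n\theta\,\delta\log\Big(1+\frac{T-\tau}{2\delta}\Big).
\]
The bound is symmetric in $\eps$ and $\eta$, so it holds for $|u_\eps-u_\eta|(\tau)$. Let $\eta\to0$.
\end{proof}

The remarks in this and the following sections concern only the sharpness of the statements. For the examples we fix a small ball $B$ centered at the origin and a smooth periodic function $\phi$, positive outside $\Z^n$, such that $\phi(x)\le|x|^2$ on $\R^n$ with equality on $B$.

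\begin{rem}[The constant $n/\theta$ is optimal]
We use a focusing example, in the spirit of \cite{QSTY,CDb}. Let $H(p)=\theta|p|^2/2$, $f=0$, $T=1$ and $u_T=-\phi/(2\theta)$. The Hopf-Lax formula gives $u(0,0)=\min_y(|y|^2-\phi(y))/(2\theta)=0$. By the Hopf-Cole formula, as $\eps\to0$,
\[
u_\eps(0,0)=-\frac{2\eps}{\theta}\log\int_{\R^n}\frac{e^{(\phi(y)-|y|^2)/(4\eps)}}{(4\pi\eps)^{n/2}}\dd y
\le-\frac{2\eps}{\theta}\log\frac{|B|}{(4\pi\eps)^{n/2}}=-\frac n\theta\,\eps|\log\eps|+\mathcal O(\eps).
\]
\end{rem}

\begin{rem}[Comparison with the statement in \cite{CG}]
Theorem 4.1 of \cite{CG} is written with $\eps|\log\eps|$ for all $\eps\in(0,1)$. This has to be read with $\eps$ away from $1$, or with $1+|\log\eps|$ in place of $|\log\eps|$, since $u_1\ne u$ in general.

Also, $\|Df\|_\infty$ is not listed there among the quantities on which the constant depends, although it enters the proof through \cite[Lemma 2.3]{CG}. It cannot simply be dropped. Let $n=4$, $T=1$, $H(p)=|p|^2/2$ and $u_T=0$. Fix $\eps>0$, and for $\sigma\in(0,1)$ set
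\[
f=\frac{2\eps^2}{\phi+\sigma},\qquad g=-\eps\log(\phi+\sigma).
\]
On $B$ one computes $\Delta f\le0$, $H(Dg)\le f$ and $-\eps\Delta g\ge2f$. Outside $B+\Z^4$, both functions are bounded in $C^2$ uniformly in $\sigma$. Furthermore, $\frac34g-\frac7{16}f$ is bounded above uniformly in $\sigma$. So for a large $C$ independent of $\sigma$ we have $\Delta f\le C$, the function $\frac12g+C(2-t)$ is a supersolution of \eqref{visc}, and $(1-t)(\frac34g-C)$ is a subsolution of \eqref{inv}. It follows that $(u-u_\eps)(0,0)\ge\frac\eps4|\log\sigma|-3C$, which is unbounded as $\sigma\to0$.
\end{rem}

\section{A one-sided linear rate for convex Hamiltonians and semiconcave data}

The upper bound below is classical \cite{Lio,CGM}. Here it corresponds to the choice of $s$ that cancels the Laplacian in Lemma \ref{key}.

\begin{thm}\label{semi}
If $H$ is convex on $\{|p|\le L\}$, then for all $\eps>0$ and $\tau\in[0,T)$
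\[
(u_\eps-u)(\tau)\le\Big((T-\tau)\|(\Delta u_T)^+\|_\infty+\int_\tau^T(t-\tau)M(t)\dd t\Big)\eps.
\]
If \eqref{H} holds, then also $u_\eps-u\ge-C\eps^\beta$ on $Q_T$ for every $\beta\in(0,1)$, with $C$ depending on $\beta,n,\theta,T,L,F$.
\end{thm}

\begin{proof}
Let $0<\eta<\eps$ and $s(t)=(\eps-\eta)(t-\tau)$. Lemma \ref{key} with $\kappa=0$ gives $-\partial_tw-\eta\Delta w+H(Dw)\le f+sM$. We have $w(\tau)=u_\eps(\tau)$, and $w(T)\le u_T+s(T)\|(\Delta u_T)^+\|_\infty$ by \eqref{heat}. The upper bound follows from Lemma \ref{comp} as $\eta\to0$.

For $\eps\le1$ the lower bound follows from \eqref{log}. For $\eps>1$ it is trivial. Indeed, by comparison, $u_\eps$ and $u$ both lie between the $x$-independent solutions with data $(\min u_T,\min_xf)$ and $(\max u_T,\max_xf)$, whence
\begin{equation}\label{triv}
|u_\eps-u|\le\sqrt n\,L.\qedhere
\end{equation}
\end{proof}

\begin{rem}
In Theorems 3.1 and 5.1 of \cite{CG} the upper bound is printed as $(T\|(\Delta u_T)^+\|_\infty+F)\eps$. Ours implies it when $T\le1$, and in general has at most $TF$ in place of $F$. A factor of this kind is necessary. Replacing $H,f,\eps,T$ by $H/\lambda$, $f(x,t/\lambda)/\lambda$, $\eps/\lambda$, $\lambda T$ leaves both $\sup(u_\eps-u)$ and $F$ unchanged. For $u_T=0$, the printed bound would thus force $u_\eps\le u$ as $\lambda\to\infty$. But $u(0,0)=0<u_\eps(0,0)$ when $H(p)=|p|^2/2$ and $f=\phi$.
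\end{rem}

\section{The sharp exponent for Hamiltonians with superquadratic growth}

Only the maximization in Step 1 of the proof of Theorem \ref{main} has to be changed.

\begin{thm}\label{super}
Assume \eqref{Hg}, and let $b=\frac{\gamma}{2(\gamma-1)}\in(\frac12,1)$. For all $\eps>0$,
\[
\|u_\eps-u\|_{L^\infty(Q_T)}\le\frac{8\,T^{1-b}}{(1-b)\,\theta^{1/(\gamma-1)}}\,(2n\eps)^b+\big(2\sqrt{2n}\,L+(T+\eps)F\big)\eps.
\]
In particular \eqref{power} holds with $C$ depending on $n,\gamma,\theta,T,L,F$. The upper bound of Theorem \ref{semi} holds as well.
\end{thm}

\begin{proof}
\textit{\underline{Step 1} (Convexity).} We check \eqref{conv} with $\kappa=8^{1-\gamma}\theta$. Let $p\ne q$. Projecting on the direction of $q-p$, we find $\zeta_0\in\R$ such that $|p+\zeta(q-p)|\ge|\zeta-\zeta_0|\,|q-p|$ for all $\zeta$. By Taylor's formula and \eqref{Hg},
\[
H(q)-H(p)-DH(p)\cdot(q-p)\ge\theta|q-p|^\gamma\int_0^1(1-\zeta)|\zeta-\zeta_0|^{\gamma-2}\dd\zeta.
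\]
The set of $\zeta\in[0,\frac12]$ with $|\zeta-\zeta_0|\ge\frac18$ has measure at least $\frac14$, so the integral is at least $8^{1-\gamma}$.

\textit{\underline{Step 2} (The rate).} Take $s$, $w$ and $J$ as in the proof of Theorem \ref{main}. Put $X=\sqrt{2s/n}\,|\Delta w|$ and $A=\delta\sqrt{2n/s}$. On $J$, the last two terms in Lemma \ref{key} add up to at most $AX-\kappa X^\gamma$. This quantity is positive only if $X<(A/\kappa)^{1/(\gamma-1)}$, so it never exceeds
\[
e(t):=\kappa^{-\frac1{\gamma-1}}A^{\frac{\gamma}{\gamma-1}}=8\,\theta^{-\frac1{\gamma-1}}\Big(\frac{2n\delta^2}{s(t)}\Big)^b.
\]
Thus \eqref{final} holds with this $e$. Since $b<1$,
\[
\int_Je\dd t\le8\,\theta^{-\frac1{\gamma-1}}(2n\delta)^b\int_0^T\zeta^{-b}\dd\zeta=\frac{8\,T^{1-b}}{(1-b)\,\theta^{1/(\gamma-1)}}\,(2n\delta)^b.
\]
Exchanging $\eps$ and $\eta$ and letting $\eta\to0$ proves the estimate. It gives \eqref{power} for $\eps\le1$, and \eqref{triv} covers $\eps>1$. Finally, Theorem \ref{semi} applies because $H$ is convex on $\{|p|\le L\}$.
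\end{proof}

\begin{rem}[The exponent is optimal]
Let $H(p)=|p|^\gamma/\gamma$, whose Legendre transform is $|y|^{2b}/(2b)$, and let $f=0$, $T=1$. The function $g=-\phi^b/(2b)$ is Lipschitz and semiconcave, since it is concave on $B$ and smooth outside $\Z^n$. Hence $u_T=P_{\eps^2}g$ is smooth, is Lipschitz and semiconcave uniformly in $\eps$, and satisfies $\|u_T-g\|_\infty\le C\eps$. The Hopf-Lax formula gives
\[
u(0,0)\ge\min_y\frac{|y|^{2b}-\phi(y)^b}{2b}-C\eps=-C\eps.
\]
Since $H\ge0$, $u_\eps$ is a subsolution of the backward heat equation. As $g\le0$, we get for small $\eps$
\[
u_\eps(0,0)\le P_\eps g(0)+C\eps\le-\frac{(2\eps)^b}{2b}\int_{|y|\le1}|y|^{2b}\dd\mu(y)+C\eps.
\]
So $(u-u_\eps)(0,0)\ge c\,\eps^b$ for some $c>0$ and all small $\eps$. No exponent larger than $b$ is therefore possible in \eqref{power}, even if the constant is allowed to depend on $\|(\Delta u_T)^+\|_\infty$. For $\gamma=4$ we have $b=2/3$, the order suggested by the numerical experiments of \cite{QSTY}, as reported in \cite[Remark 5.2]{CG}. The example does not address whether a fixed smooth datum can have a better rate.
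\end{rem}

\end{document}
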